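\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\Large\bf Asymptotic Compactness as a Sufficient and Necessary Criterion for Existence of Pullback Random Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard criterion for existence of a pullback random attractor requires asymptotic compactness and a measurable absorbing set. We prove that, for tempered and related attraction universes over a base flow without periodic points, asymptotic compactness alone is equivalent to existence of a compact minimal attractor. If this attractor belongs to the universe, it is automatically measurable. Over aperiodic stationary noise we prove more. Almost sure asymptotic compactness on each tempered random set, with a null set depending on that set, yields a measurable attractor which attracts balls of exponentially growing radius outside a single invariant null set. Thus exponential dissipation is a necessary condition. The attractor is itself tempered when the cocycle has at most linear growth on a unit time interval. Examples show that the aperiodicity, the linear growth and the integrability class of the test sets are sharp. The results are applied to stochastic Reaction-Diffusion equations on $\R^n$ with no sign condition on the linear term.
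\end{abstract}

{\bf Key words.} Pullback attractor; asymptotic compactness; absorbing set; tempered random set; measurability.

{\bf MSC 2020.} Primary 37L55. Secondary 35B41, 37L30, 37A10.

\section{Introduction}

The subject of this paper is the existence of pullback attractors for cocycles driven by deterministic and random forcing. We start from the criterion of Wang \cite[Theorem 2.23]{wan1}. It states that, for a neighborhood closed collection $\cald$ of families of sets, a continuous cocycle $\Phi$ has a $\cald$-pullback attractor if and only if
\begin{itemize}
\item[(A)] $\Phi$ is $\cald$-pullback asymptotically compact, and
\item[(B)] $\Phi$ has a closed measurable $\cald$-pullback absorbing set in $\cald$.
\end{itemize}
Condition (A) is the sequential property, imposed on one member of $\cald$ at a time. It contains no bound common to different members, and for the collection of bounded sets it holds even for the identity on $\R$. We will show that the situation is different for the tempered and exponentially weighted collections used for stochastic equations. For these, (A) already implies dissipativity, and no measurable absorbing set is needed.

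Random attractors go back to \cite{cra2, fla1, schm1}, and the approach by asymptotic compactness to \cite{bat1, car1}. The criterion of \cite{wan1} has since been refined in several ways. Measurability without completing the probability space was obtained in \cite{wan2}, and measurability under weaker continuity in \cite{cui1}; these results start from a measurable absorbing or attracting set. Minimal attractors, which need not belong to $\cald$, were constructed for dissipative deterministic processes in \cite{cot1, mar1}. Crauel and Scheutzow \cite{cra4} constructed minimal random attractors for arbitrary collections, assuming that one compact random set attracts all members. Crauel, Dimitroff and Scheutzow \cite{cra3} characterized attractors of deterministic bounded or compact sets by a tightness condition, in which the compact sets must not depend on the attracted set. So each of these results assumes some dissipativity that is uniform over the collection. The same is true of the criteria in current use; see, e.g., \cite[Theorem 2.11]{che1} and \cite[Theorem 4.14]{zha1}. We know of no earlier result deriving this uniformity from (A).

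In Section 2 we work in the setting of \cite{wan1}, with two parametric spaces and no exceptional null sets. We introduce growth universes. They include the tempered collection and the collection $\cald_\lambda$ of \cite{wan1} whenever the base flow has no periodic points, which is always so when the first parameter is the initial time. Theorem \ref{main1} says that, for a growth universe, (A) is equivalent to existence of a compact minimal attractor. All that remains of (B) is the question whether this attractor belongs to $\cald$. If it does, it is measurable with respect to the original $\sigma$-algebra.

In much of the literature, however, only measurable sets are admitted, and (A) is required almost surely, with a null set depending on the member. The diagonal argument of Section 2 changes a family only on one orbit, so it gives no information in that setting. Section 3 removes this limitation. Our main result, Theorem \ref{main2}, concerns aperiodic stationary noise. It shows that almost sure asymptotic compactness on each tempered random set is equivalent to existence of a compact invariant random set $\cala$ and a rate $\gamma>0$ such that
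\begin{equation}\label{intro1}
\lim_{t\to\infty}\ \sup_{d(x,x_*)\le e^{\gamma t}} d\big(\Phi(t,\theta_{-t}\omega,x),\cala(\omega)\big)=0
\end{equation}
for all $\omega$ in an invariant set of full measure. Here $x_*$ is a fixed base point, and $\gamma$ is constant on orbits, hence deterministic for ergodic noise. Consequently the almost sure and the pathwise theories of tempered attractors coincide, and the exponential dissipation usually obtained from Gronwall's inequality is necessary. In Theorem \ref{main3} we prove that $\cala$ is tempered if $\Phi$ has at most linear growth for $0\le t\le 1$. In that case (B) can be omitted altogether.

The examples at the end of Section 3 mark the limits of these results. Neither absorption nor measurability can be dropped for arbitrary collections. Theorem \ref{main2} fails over every standard base flow that is not aperiodic, and Theorem \ref{main3} fails if linear growth is relaxed by any unbounded factor. In Section 4 we apply the theory to Reaction-Diffusion equations on $\R^n$.

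Several ideas in the proofs are classical. Covering an orbit by intervals comes from Wiener's proof of the maximal ergodic theorem \cite{wie1}. Building an integrable function with prescribed bad behavior on long towers is familiar from counterexamples in ergodic theory \cite{kre1}. The use of recurrence to recover an invariant set from a deterministic one is due to Crauel \cite{cra1}. Theorem \ref{main3} is related to the dichotomy for growth of stationary processes \cite[Proposition 4.1.3]{arn1}.

In what follows, $(X,d)$ is a complete separable metric space, and $d(C,C')=\sup_{x\in C}d(x,C')$. We fix $x_*\in X$ and an arbitrary continuous function $V:X\to[0,\infty)$ with $V(x_*)=0$, and write
$$
V(C)=\sup_{x\in C}V(x),\qquad U(r)=\{x: V(x)<r\},\qquad K_r=\{x:V(x)\le r\}.
$$
The usual notion of temperedness, and \eqref{intro1}, correspond to $V(x)=\log(1+d(x,x_*))$.

\section{Pullback Attractors without Absorbing Sets}

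In this section we establish the pathwise criterion. Let $\{\theta_{1,t}\}_{t\in\R}$ be a group acting on a nonempty set $\Omega_1$. Let $\{\theta_{2,t}\}_{t\in\R}$ be a jointly measurable, measure preserving flow on a probability space $(\Omega_2,\calf,P)$. Put $\Sigma=\Omega_1\times\Omega_2$ and $\theta_t\sigma=(\theta_{1,t}\omega_1,\theta_{2,t}\omega_2)$ for $\sigma=(\omega_1,\omega_2)$. A flow is \emph{free} if it has no periodic points, fixed points included.

As in \cite{wan1}, $\Phi:\R^+\times\Sigma\times X\to X$ is always a \emph{continuous cocycle}. That is, $\Phi$ is measurable in $(t,\omega_2,x)$ for each $\omega_1$, is continuous in $x$, and satisfies $\Phi(0,\sigma,x)=x$ and $\Phi(t+s,\sigma,x)=\Phi(t,\theta_s\sigma,\Phi(s,\sigma,x))$. No continuity in time is assumed. We abbreviate
$$
\Psi(t,\sigma,x)=\Phi(t,\theta_{-t}\sigma,x).
$$

A \emph{family} $B$ assigns a nonempty set $B(\sigma)\subseteq X$ to each $\sigma$. A \emph{universe} is a nonempty collection of families. It is \emph{inclusion-closed} if it contains every family that is pointwise contained in one of its members. A closed-valued family is measurable with respect to a $\sigma$-algebra on $\Omega_2$ if all the functions $\omega_2\mapsto d(y,B(\omega_1,\omega_2))$ are. We denote by $\bar\calf$ the $P$-completion of $\calf$, and by $\calf^u\subseteq\bar\calf$ its universal completion. Recall that an $(\calf,\calf)$-measurable map is also $(\calf^u,\calf^u)$-measurable.

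We use two facts from \cite[Theorems III.9 and III.23]{cas1}. First, a measurable map with nonempty closed values in $X$ has a sequence of measurable selections which is dense in each value. Second, if $Y$ is a Polish space, then the projection onto $\Omega_2$ of a set in $\calf\otimes\calb(Y)$ belongs to $\calf^u$ (the projection theorem).

\begin{defn}
A set $C$ \emph{attracts} a family $B$ at $\sigma$ if $d(\Psi(t,\sigma,B(\theta_{-t}\sigma)),C)\to0$ as $t\to\infty$. We say $\Phi$ is \emph{asymptotically compact on $B$ at $\sigma$} if each sequence $\Psi(t_n,\sigma,x_n)$ with $t_n\to\infty$ and $x_n\in B(\theta_{-t_n}\sigma)$ has a convergent subsequence. The set of all limits of such sequences is denoted by $\Omega(B,\sigma)$.

Let $\cald$ be a universe. A family $K$ attracts $\cald$ if $K(\sigma)$ attracts $B$ at $\sigma$ for all $B\in\cald$ and $\sigma\in\Sigma$. The cocycle is \emph{$\cald$-pullback asymptotically compact} if it is asymptotically compact on every $B\in\cald$ at every $\sigma$.

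Let $\cala$ be a compact-valued family which attracts $\cald$ and is invariant, i.e., $\Phi(t,\sigma,\cala(\sigma))=\cala(\theta_t\sigma)$. It is the \emph{minimal $\cald$-attractor} if it is contained in every closed-valued family attracting $\cald$. Following \cite{wan1}, it is a \emph{$\cald$-pullback attractor} if it belongs to $\cald$ and is $\bar\calf$-measurable.
\end{defn}

We begin with the standard properties of $\Omega$-limit sets.

\begin{lem}\label{omega}
Suppose $\Phi$ is asymptotically compact on $B$ at $\sigma$. Then $\Omega(B,\sigma)$ is nonempty and compact, and it is the smallest closed set attracting $B$ at $\sigma$. For each $s\ge0$, $\Phi$ is asymptotically compact on $B$ at $\theta_s\sigma$, and $\Phi(s,\sigma,\Omega(B,\sigma))=\Omega(B,\theta_s\sigma)$. Conversely, if a compact set attracts $B$ at $\sigma$, then $\Phi$ is asymptotically compact on $B$ at $\sigma$.
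\end{lem}

\begin{proof}
That $\Omega(B,\sigma)$ is nonempty, compact and attracting is \cite[Lemma 2.17(i)]{wan1}, whose proof uses only the given $B$ and $\sigma$. Minimality and the converse statement are immediate from the definitions. The assertions at $\theta_s\sigma$ follow by passing to convergent subsequences in the identity $\Psi(t+s,\theta_s\sigma,x)=\Phi(s,\sigma,\Psi(t,\sigma,x))$.
\end{proof}

For comparison, we first record what holds for arbitrary universes. The next proposition contains the existence statement of \cite[Theorem 2.23]{wan1}. Apart from (b), it is a routine variant of known results; compare \cite{cra4, wan2}.

\begin{prop}\label{general}
Let $\cald$ be inclusion-closed. There is a compact-valued invariant family $\cala\in\cald$ attracting $\cald$ if and only if $\Phi$ is $\cald$-pullback asymptotically compact and some closed-valued $K\in\cald$ attracts $\cald$. In this case $\cala(\sigma)=\Omega(K,\sigma)=\bigcup_{B\in\cald}\Omega(B,\sigma)$, and the following hold.
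\begin{itemize}
\item[(a)] If $K$ is measurable with respect to $\calf$ or $\bar\calf$, then so is $\cala$.
\item[(b)] Whether or not $K$ is measurable, $\cala$ is $\bar\calf$-measurable provided that, for each $\omega_1$, the set
$$
\{(\omega_2,(x_n)_{n\ge0}):\ \text{some } B\in\cald \text{ satisfies } x_n\in B(\theta_{-n}\sigma)\text{ for all } n\}
$$
belongs to $\calf\otimes\calb(X^{\N\cup\{0\}})$.
\end{itemize}
\end{prop}

\begin{proof}
For necessity take $K=\cala$. Conversely, by Lemma \ref{omega} each $\Omega(B)$ with $B\in\cald$ is invariant and contained in $K$. Thus $\Omega(B,\sigma)\subseteq\Psi(t,\sigma,K(\theta_{-t}\sigma))$ for all $t$, which gives $\Omega(B)\subseteq\Omega(K)\subseteq K$. So $\Omega(K)$ has the required properties. Two compact-valued invariant members of $\cald$ that attract each other coincide.

Since $\cala(\sigma)$ is contained in $\Psi(n,\sigma,K(\theta_{-n}\sigma))$ and attracts $K$,
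$$
d(y,\cala(\sigma))=\lim_{n\to\infty}d\big(y,\Psi(n,\sigma,K(\theta_{-n}\sigma))\big).
$$
Dense sequences of measurable selections of $K$ now give (a). By invariance and attraction, $d(y,\cala(\sigma))<r$ if and only if there is a sequence as in (b) with $d(y,x_0)<r$ and $x_n=\Phi(1,\theta_{-n-1}\sigma,x_{n+1})$ for all $n$. Hence (b) follows from the projection theorem.
\end{proof}

We next describe the universes for which $K$ can be dispensed with.

\begin{defn}\label{growth}
A \emph{gauge} is a sequence of functions $\rho_k:[1,\infty)\times\Sigma\to(0,\infty)$ with $\rho_{k+1}\le\rho_k$, each measurable in $(t,\omega_2)$ for fixed $\omega_1$. Let $\cald_\rho$ consist of all families $B$ such that, for every $\sigma$ and $k$, we have $V(B(\sigma))<\infty$ and
\begin{equation}\label{gauge}
B(\theta_{-t}\sigma)\subseteq U(\rho_k(t,\sigma))\quad\text{for all sufficiently large } t.
\end{equation}
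A sequence $(t_n,x_n)_{n\ge1}$ is \emph{diagonal at $\sigma$} if $t_n\ge n$ and $V(x_n)<\rho_n(t_n,\sigma)$ for all $n$. A collection $\cald\subseteq\cald_\rho$ is a \emph{growth universe} if, for every $\sigma$ and every diagonal sequence at $\sigma$, some $B\in\cald$ satisfies $x_n\in B(\theta_{-t_n}\sigma)$ for all $n$.
\end{defn}

\begin{lem}\label{full}
Suppose $\theta$ is free on $\Sigma$. Suppose also that for all $\sigma\in\Sigma$, $s\in\R$ and $k\in\N$ there is $l$ such that $\rho_l(t,\sigma)\le\rho_k(t+s,\theta_s\sigma)$ for all large $t$. Then $\cald_\rho$ is a growth universe.
\end{lem}

\begin{proof}
Given a diagonal sequence at $\sigma$, put
\begin{equation}\label{Bdiag}
B(\sigma')=\{x_*\}\cup\{x_n:\ \theta_{-t_n}\sigma=\sigma'\}.
\end{equation}
These sets are finite, because $\theta$ is free and $t_n\to\infty$. Off the orbit of $\sigma$, condition \eqref{gauge} is trivial. At $\theta_s\sigma$, the set $B(\theta_{-t}\theta_s\sigma)$ consists of $x_*$ and the $x_n$ with $t_n=t-s$. When $t$ is large, these indices satisfy $n\ge l$, and hence $V(x_n)<\rho_l(t-s,\sigma)\le\rho_k(t,\theta_s\sigma)$.
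\end{proof}

\begin{rem}\label{univ}
The flow $\theta$ is free whenever $\Omega_1=\R$ with the translation flow. The gauge $\rho_k=t/k$ gives the \emph{tempered universe} $\calt$, defined by
$$
V(B(\theta_{-t}\sigma))=o(t)\quad\text{as } t\to\infty,\ \text{for every }\sigma .
$$
The choice $V(x)=\|x\|$ and $\rho_k=e^{\lambda t/2}/k$ gives the universe $\cald_\lambda$ of \cite{wan1}, defined by $e^{-\lambda t}\|B(\theta_{-t}\sigma)\|^2\to0$. Both gauges satisfy the hypothesis of Lemma \ref{full}.

Any subcollection containing the families \eqref{Bdiag} is again a growth universe. One example is the collection of measurable members, if points of $\Omega_2$ are measurable. Another, when $\Omega_1=\R$ and $\theta_2$ is free, is the backward tempered universe, defined by $\sup_{s\le\tau}V(B(s-t,\theta_{2,-t}\omega_2))=o(t)$.
\end{rem}

The following lemma replaces the absorbing set.

\begin{lem}\label{diag}
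Let $\cald$ be a growth universe and let $\Phi$ be $\cald$-pullback asymptotically compact. Then, for each $\sigma$, the set
\begin{equation}\label{Adef}
\cala(\sigma)=\bigcup_{B\in\cald}\Omega(B,\sigma)
\end{equation}
is compact, and for every $y\in X$,
\begin{equation}\label{dist}
d(y,\cala(\sigma))=\sup_{k}\ \liminf_{t\to\infty}\ d\big(y,\Psi(t,\sigma,U(\rho_k(t,\sigma)))\big).
\end{equation}
If $\cala\in\cald_\rho$, then \eqref{dist} also holds with $t$ restricted to the integers.
\end{lem}

\begin{proof}
Every diagonal sequence at $\sigma$ lies in a member of $\cald$. Therefore its image $\Psi(t_n,\sigma,x_n)$ has a subsequence converging to a point of $\cala(\sigma)$.

Let $y_n\in\Omega(B_n,\sigma)$ with $B_n\in\cald$. Using \eqref{gauge} for $B_n$ with $k=n$, we can choose $t_n\ge n$ and $x_n\in B_n(\theta_{-t_n}\sigma)$ such that
$$
V(x_n)<\rho_n(t_n,\sigma),\qquad d(\Psi(t_n,\sigma,x_n),y_n)<1/n .
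$$
This sequence is diagonal, so a subsequence of $(y_n)$ converges in $\cala(\sigma)$. Hence $\cala(\sigma)$ is compact.

Let $h$ be the right-hand side of \eqref{dist}. If $a\in\Omega(B,\sigma)$ with $B\in\cald$, then \eqref{gauge} gives $h\le d(y,a)$. Thus $h\le d(y,\cala(\sigma))$. On the other hand, by the definition of $h$ there is a diagonal sequence with $d(y,\Psi(t_n,\sigma,x_n))<h+1/n$. Passing to a convergent subsequence gives $d(y,\cala(\sigma))\le h$.

Restricting $t$ to the integers cannot decrease $h$. The family $\cala$ is invariant by Lemma \ref{omega}. So if $\cala\in\cald_\rho$, then $\cala(\sigma)\subseteq\Psi(n,\sigma,U(\rho_k(n,\sigma)))$ for each $k$ and all large $n$. The restricted expression is therefore at most $d(y,\cala(\sigma))$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{main1}
Let $\cald$ be a growth universe. Then $\Phi$ has a minimal $\cald$-attractor if and only if $\Phi$ is $\cald$-pullback asymptotically compact. The attractor $\cala$ is given by \eqref{Adef} and \eqref{dist}. Furthermore:
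\begin{itemize}
\item[(i)] If $\cala\in\cald$, then $\cala$ is $\calf$-measurable and is the unique $\cald$-pullback attractor. For inclusion-closed $\cald$, this happens as soon as one closed-valued member of $\cald$, measurable or not, attracts $\cald$.
\item[(ii)] Even if $\cala\notin\cald$, it is $\bar\calf$-measurable provided $\Psi$ is measurable in $(t,\omega_2,x)$ for each $\omega_1$.
\item[(iii)] If $\cald=\cald_\rho$, then $\Phi$ has a $\cald$-pullback attractor if and only if it is $\cald$-pullback asymptotically compact and $\Omega(B)\in\cald$ for every $B\in\cald$.
\end{itemize}
\end{thm}

\begin{proof}
The first assertions follow from Lemmas \ref{omega} and \ref{diag}. Let $(z_j)$ be dense in $X$. Since $U(r)$ is open and $\Psi$ is continuous in $x$, the distance on the right of \eqref{dist} equals
$$
\inf\{d(y,\Psi(t,\sigma,z_j)):\ V(z_j)<\rho_k(t,\sigma)\}.
$$
For fixed $t$ this is $\calf$-measurable in $\omega_2$. So (i) follows from the integer version of \eqref{dist} and Proposition \ref{general}. Under the hypothesis of (ii) it is measurable in $(t,\omega_2)$. Its infimum over $t\ge n$ is then $\calf^u$-measurable by the projection theorem, which proves (ii).

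In (iii), necessity holds because $\cald_\rho$ is inclusion-closed. For sufficiency, suppose $\cala\notin\cald_\rho$. Then there are $\sigma$, $k$, $s_j\to\infty$, $B_j\in\cald$ and $y_j\in\Omega(B_j,\theta_{-s_j}\sigma)$ with $V(y_j)\ge\rho_k(s_j,\sigma)$. Let $j(n)$ be a sequence taking every value in $\N$ infinitely often. Choose $t_n\ge n+s_{j(n)}$ and $x_n\in B_{j(n)}(\theta_{-t_n}\sigma)$ such that
$$
V(x_n)<\rho_n(t_n,\sigma),\qquad d\big(\Phi(t_n-s_{j(n)},\theta_{-t_n}\sigma,x_n),y_{j(n)}\big)<1/n .
$$
This diagonal sequence lies in some $B\in\cald$, and $y_j\in\Omega(B,\theta_{-s_j}\sigma)$ for every $j$. Hence $\Omega(B)\notin\cald_\rho$, a contradiction. So $\cala\in\cald$, and (i) applies.
\end{proof}

In particular, the closed $1$-neighborhood of $\cala$ is a family of bounded sets absorbing every member of $\cald$. When $\cala\in\cald$, it is also characterized by the $\cald$-complete orbits, by \cite[Lemma 2.18]{wan1}.

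\section{Almost Sure Criteria for Tempered Attractors}

In this section we assume asymptotic compactness only on measurable families, and only outside a null set depending on the family. We treat the two usual choices of $\Omega_1$, namely $\R$ and a singleton. From now on we write $(\Omega,\calf,P,\theta)$ for the second parametric system. Recall that $\calt$ is the tempered universe of Remark \ref{univ}.

\subsection{Attractors for Systems with Deterministic and Random Forcing}

Let $\Omega_1=\R$ with the translation flow. In this case it suffices to test deterministic balls with time-dependent radius.

\begin{thm}\label{nonaut}
Suppose $\Phi$ is measurable in $(t,\tau,\omega,x)$. Then the following are equivalent.
\begin{itemize}
\item[(i)] For each Borel function $r:\R\to[1,\infty)$ with $r(-t)=o(t)$ as $t\to\infty$, and each $\tau\in\R$, the cocycle is asymptotically compact on the family $(s,\omega)\mapsto K_{r(s)}$ at $(\tau,\omega)$ for almost every $\omega$.
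\item[(ii)] There is $\Omega_0\in\calf$ of full measure such that $\Phi$ has an $\bar\calf$-measurable minimal $\calt$-attractor on the invariant set $\Sigma_0=\{(\tau,\omega):\theta_{-\tau}\omega\in\Omega_0\}$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (ii) implies (i). Assume (i), and fix $\tau\in\R$ and $\delta>0$. For positive integers $k$ and $T<T'$, let $C(k,T,T')$ be the set of $\omega$ such that
$$
\bigcup_{T\le t<T'}\Psi(t,(\tau,\omega),U(t/k))
$$
contains $k$ points with mutual distances greater than $\delta$. It belongs to $\calf^u$ by the projection theorem. Put $C_\delta=\bigcap_{k,T}\bigcup_{T'}C(k,T,T')$.

Suppose $P(C_\delta)>0$. Choose integers $1=T_1<T_2<\cdots$ successively so that
$$
P\big(C_\delta\setminus C(k,T_k,T_{k+1})\big)\le 2^{-k-1}P(C_\delta).
$$
Let $r(\tau-t)=\max\{1,t/k\}$ for $T_k\le t<T_{k+1}$, and $r(\tau-t)=1$ for $t<1$. This function is admissible in (i). With positive probability, for every $k$ the pullback images of the corresponding balls at times $t\ge T_k$ contain $k$ points with mutual distances greater than $\delta$. No compact set can attract such a family. This contradicts (i) and Lemma \ref{omega}, so $P(C_\delta)=0$.

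Since $X$ is complete, a sequence with no convergent subsequence has a subsequence with mutual distances greater than $1/m$, for some $m$. Therefore, for $\omega\notin\bigcup_mC_{1/m}$, the cocycle is asymptotically compact at $(\tau,\omega)$ on every member of $\calt$. Let $F_n\in\calf$ be a set of full measure on which this holds for $\tau=-n$, and put $\Omega_0=\bigcap_n\theta_nF_n$. By Lemma \ref{omega}, the same property holds at every point of $\Sigma_0$. Finally, redefine $\Phi(t,\sigma,x)=x_*$ for $t>0$ and $\sigma\notin\Sigma_0$, and apply Theorem \ref{main1}.
\end{proof}

\subsection{Attractors for Systems with Stationary Noise}

For the rest of the paper $\Omega_1$ is a singleton, and we omit it from the notation. A \emph{tempered random set} is a closed-valued $\calf$-measurable member of $\calt$. The radius of a test ball must now be a stationary process, so the preceding proof is not available.

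\begin{defn}
The flow $\theta$ is \emph{aperiodic} if some invariant set of full measure in $\calf$ admits a measurable equivariant map into a standard Borel space with a free Borel flow.
\end{defn}

For $F\in\calf$ define
$$
F^\infty=\Big\{\omega:\ \int_0^\infty\one_F(\theta_{-s}\omega)\,ds=\infty\Big\}.
$$
This set is invariant and belongs to $\calf$, and $P(F\setminus F^\infty)=0$ by Birkhoff's theorem. It lies in every invariant set containing $F$. So an invariant property that holds almost surely holds on an invariant set of full measure in $\calf$. In particular, if $(\Omega,\calf)$ is standard Borel, then aperiodicity just means that the periodic points form a null set. This is the case for the Wiener shift.

We will use the following theorem of Slutsky \cite{slu1}. Given rationally independent $\alpha,\beta>0$, every free Borel flow on a standard Borel space has a Borel cross section which cuts each orbit into intervals of length $\alpha$ or $\beta$. Suppose $\theta$ is aperiodic, and discard the invariant null set in the definition. Given $L>0$, we take $\alpha=L$ and $\beta=\sqrt2L$ and pull the section back to $\Omega$. This gives $S\in\calf$ and a measurable function $\ell:S\to[L,2L]$ such that every point has a unique representation
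\begin{equation}\label{section}
\theta_v\omega,\qquad \omega\in S,\quad 0\le v<\ell(\omega),
\end{equation}
where $\omega$ and $v$ depend measurably on the point. We call $\{\theta_v\omega:0\le v<\ell(\omega)\}$ a \emph{block}.

\begin{lem}\label{average}
Let $f$ be bounded and $\calf^u$-measurable. If, for almost every point, the time integral of $f$ over each block of its orbit is nonnegative, then $\E f\ge0$.
\end{lem}

\begin{proof}
An orbit segment of length $T$ consists of whole blocks and at most two partial blocks. By Fubini's theorem, $T\,\E f=\E\int_0^Tf(\theta_s\omega)\,ds\ge-4L\sup|f|$. Let $T\to\infty$.
\end{proof}

We now introduce the test sets. For an $\calf$-measurable function $\varphi\ge0$ with $\E\varphi<\infty$, put
\begin{equation}\label{test}
R_\varphi(\omega)=1+\int_0^1\varphi(\theta_s\omega)\,ds,\qquad B_\varphi(\omega)=K_{R_\varphi(\omega)} .
\end{equation}
By Birkhoff's theorem, there is an invariant set of full measure in $\calf$ on which $t\mapsto R_\varphi(\theta_t\omega)$ is finite, continuous and $o(|t|)$. Outside it we set $R_\varphi=1$. Since $d(y,K_r)$ is monotone in $r$, the family $B_\varphi$ is measurable, and so it is a tempered random set. Changing $\varphi$ on a null set leaves $R_\varphi$ unchanged along almost every orbit.

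Say that $(\omega,x)$ \emph{stays above $k$ for time $T$} if $V(\Phi(s,\omega,x))>k$ for almost every $s\in[0,T]$. By Fubini's theorem this is a measurable condition on $(T,\omega,x)$. For $k\in\N$, let $Z_k$ be the set of $\omega$ for which there are arbitrarily large $t$ such that
\begin{equation}\label{slow}
(\theta_{-t}\omega,x)\ \text{stays above $k$ for time $t/2$, for some } x\in U(t/k).
\end{equation}
Then $Z_k\in\calf^u$ and $Z_{k+1}\subseteq Z_k$.

The next lemma is the key step. Including a point as in \eqref{slow} in a test set requires a radius of order $t/k$ on a time interval of bounded length. In return we get a solution that stays above $k$ for a time of order $t$. So a function $\varphi$ with mean of order $1/k$ captures a fixed proportion of $Z_k$.

\begin{lem}\label{cover}
Let $\theta$ be aperiodic and $k\in\N$. There is a bounded $\calf$-measurable $\varphi\ge0$ with $\E\varphi\le2/k$ such that the set
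$$
H=\big\{\omega:\ V\big(\Psi(t,\omega,B_\varphi(\theta_{-t}\omega))\big)>k\ \text{ for some } t\ge k\big\}
$$
satisfies $P(H)\ge P(Z_k)/36$.
\end{lem}

\begin{proof}
For any $\varphi$, the projection theorem gives $H\in\calf^u$. We may assume $p=P(Z_k)>0$. For an integer $n\ge 6k$, let $Z\in\calf^u$ be the set of $\omega$ satisfying \eqref{slow} for some $t\in[6k,n]$. Fix $n$ so large that $P(Z)\ge3p/4$. Then take a section \eqref{section} with $L\ge4(n+2)/p$.

\emph{Step 1: slow intervals.} For $m\in\N$, let $E_m\in\calf^u$ be the set of $\omega$ such that $(\theta_u\omega,x)$ stays above $k$ for time $m/3$, for some $u\in[0,1)$ and $x\in U(m/k)$. Fix $\omega\in S$ and write $\ell=\ell(\omega)$. Call an interval $[i,i+m)\subseteq[0,\ell)$ with integer endpoints \emph{slow} if $m\ge6k$ and $\theta_i\omega\in E_m$.

We claim that every $v\in[n,\ell-2]$ with $\theta_v\omega\in Z$ lies in a slow interval. Take $t\in[6k,n]$ and $x$ as in \eqref{slow} for the point $\theta_v\omega$, and put
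$$
i=\lfloor v-t\rfloor,\qquad u=v-t-i,\qquad m=\lfloor t\rfloor+2 .
$$
Then $0\le i\le v<i+m\le v+2\le\ell$. Since $m>t$, we have $m\ge6k$ and $x\in U(m/k)$. Since $t\ge6$, we have $m/3\le t/2$. Thus $u$ and $x$ show that $\theta_i\omega\in E_m$, and the claim follows.

Among all collections of pairwise disjoint slow intervals, select one of largest total length $\Lambda$. Ties are broken by a fixed enumeration of the finite collections of integer intervals. By the Vitali covering lemma, a finite collection of intervals has a disjoint subcollection whose total length is at least one third of the measure of the union. Since $n+2\le p\ell/4$, we obtain
\begin{equation}\label{vitali}
3\Lambda\ \ge\ \int_0^\ell\one_Z(\theta_v\omega)\,dv-(n+2)\ \ge\ \int_0^\ell\Big(\one_Z(\theta_v\omega)-\frac p4\Big)\,dv .
\end{equation}

\emph{Step 2: the function $\varphi$.} For $\omega\in S$ and $0\le v<\ell(\omega)$, define $\tilde\varphi(\theta_v\omega)=m/k$ if $v\in[i,i+2)$ for a selected interval $[i,i+m)$, and $\tilde\varphi(\theta_v\omega)=0$ otherwise. The selection depends only on $\lfloor\ell(\omega)\rfloor$ and on the finitely many numbers $\one_{E_m}(\theta_i\omega)$ with $0\le i,m\le2L$. Hence $\tilde\varphi$ is bounded and $\calf^u$-measurable. Its integral over a block is $2\Lambda/k\le2\ell/k$, so $\E\tilde\varphi\le2/k$ by Lemma \ref{average}.

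Let $\varphi\ge0$ be a bounded $\calf$-measurable function equal to $\tilde\varphi$ almost surely. Along almost every orbit the two functions agree at almost every time. Therefore, at every point of such an orbit, $R_\varphi$ may be computed from $\tilde\varphi$.

\emph{Step 3: the size of $H$.} Consider a block of such an orbit and a selected interval $[i,i+m)$ in it. Let $u$ and $x$ be as in the definition of $E_m$ for the point $\theta_i\omega$. Since $[i+u,i+u+1]\subseteq[i,i+2)$, we have
$$
R_\varphi(\theta_{i+u}\omega)\ge m/k>V(x),
$$
that is, $x\in B_\varphi(\theta_{i+u}\omega)$. For almost every $s\in[m/6,m/3]$ we have $V(\Phi(s,\theta_{i+u}\omega,x))>k$ and $s\ge k$, so that $\theta_{i+u+s}\omega\in H$. These times $i+u+s$ lie in $[i,i+m)$. Summing over the selected intervals gives $\int_0^\ell\one_H(\theta_v\omega)\,dv\ge\Lambda/6$.

By \eqref{vitali}, Lemma \ref{average} now applies to $f=18\cdot\one_H-\one_Z+p/4$. It gives $18P(H)\ge P(Z)-p/4\ge p/2$.
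\end{proof}

As a consequence, boundedness of the pullback images of each test set implies dissipativity at a definite rate. No compactness is needed here.

\begin{lem}\label{dissip}
Let $\theta$ be aperiodic. Suppose that for every integrable $\varphi\ge0$,
\begin{equation}\label{bounded}
\limsup_{t\to\infty}V\big(\Psi(t,\omega,B_\varphi(\theta_{-t}\omega))\big)<\infty\quad\text{almost surely}.
\end{equation}
Then $P(\bigcap_kZ_k)=0$. Moreover, if $\omega\notin Z_k$, then for all large $t$,
\begin{equation}\label{enter}
\text{each } x\in U(t/k)\text{ satisfies }\Phi(s,\theta_{-t}\omega,x)\in K_k\text{ for some } s\in[0,t/2].
\end{equation}
\end{lem}

\begin{proof}
Suppose $p=P(\bigcap_kZ_k)>0$. Let $\varphi_j$ and $H_j$ be given by Lemma \ref{cover} with $k=2^j$, and put $\varphi=\sum_{j\ge1}\varphi_j$. Then $\E\varphi\le2$, and along almost every orbit $B_{\varphi_j}\subseteq B_\varphi$ for all $j$. Since $P(H_j)\ge p/36$ for each $j$, the set of points lying in infinitely many $H_j$ has probability at least $p/36$. At almost every such point the upper limit in \eqref{bounded} is infinite, a contradiction. Statement \eqref{enter} follows from the definition of $Z_k$.
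\end{proof}

We are ready to prove the main theorem. In (i)--(iii), the exceptional null sets may depend on the set being tested.

\begin{thm}\label{main2}
Let $\Phi$ be a continuous cocycle over an aperiodic flow. Then the following are equivalent.
\begin{itemize}
\item[(i)] $\Phi$ is almost surely asymptotically compact on each tempered random set.
\item[(ii)] $\Phi$ is almost surely asymptotically compact on each deterministic set $K_k$, and \eqref{bounded} holds for each integrable $\varphi\ge0$.
\item[(iii)] Some compact-valued $\calf$-measurable family attracts each tempered random set almost surely.
\item[(iv)] On an invariant set of full measure, $\Phi$ is asymptotically compact at every point on every member of $\calt$, measurable or not.
\item[(v)] There are an invariant set $\Omega_0\in\calf$ of full measure, an invariant measurable function $\gamma:\Omega_0\to(0,\infty)$, and a compact-valued invariant $\calf$-measurable family $\cala$ on $\Omega_0$ such that
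\begin{equation}\label{expo}
\lim_{t\to\infty}d\big(\Psi(t,\omega,U(\gamma(\omega)t)),\cala(\omega)\big)=0\quad\text{for every }\omega\in\Omega_0 .
\end{equation}
\end{itemize}
In (v), $\cala$ can be taken to be the minimal $\calt$-attractor on $\Omega_0$. If $\theta$ is ergodic, $\gamma$ can be taken constant.
\end{thm}

\begin{proof}
Condition (v) implies (iii) and (iv), and each of these implies (i). Since $K_k$ and $B_\varphi$ are tempered random sets and $V$ is continuous, (i) implies (ii). It remains to derive (v) from (ii).

\emph{Construction.} By Lemma \ref{dissip} we can choose sets $F_k\in\calf$ with $P(\bigcup_kF_k)=1$ such that $F_k\cap Z_k=\emptyset$ and $\Phi$ is asymptotically compact on $K_k$ at every point of $F_k$. On the invariant set $\Omega'=\bigcup_kF_k^\infty$, which has full measure, put
$$
\kappa(\omega)=\min\{k:\omega\in F_k^\infty\},\qquad \gamma(\omega)=\frac1{\kappa(\omega)+1},\qquad \cala(\omega)=\Omega(K_{\kappa(\omega)},\omega).
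$$
The function $\kappa$ is invariant and measurable. If $\kappa(\omega)=k$, then $\theta_{-a}\omega\in F_k$ for some $a\ge0$, so by Lemma \ref{omega} the cocycle is asymptotically compact on $K_k$ at $\omega$. By the same lemma, $\cala$ is compact-valued and invariant on $\Omega'$, and $\cala(\omega)$ attracts $K_k$ at $\omega$.

\emph{Attraction.} Let $\omega$, $k$ and $a$ be as above. For large $t$ we have $t/(k+1)\le(t-a)/k$. Apply \eqref{enter} at $\theta_{-a}\omega$ with $t-a$ in place of $t$. It shows that each $x\in U(\gamma(\omega)t)$ satisfies $\Phi(s,\theta_{-t}\omega,x)\in K_k$ for some $s\in[0,t/2]$. By the cocycle property, for large $t$,
$$
\Psi(t,\omega,U(\gamma(\omega)t))\subseteq\bigcup_{t'\ge t/2}\Psi(t',\omega,K_k).
$$
This proves \eqref{expo} on $\Omega'$. In particular $\cala$ attracts $\calt$ there. It is minimal because each $K_k$ belongs to $\calt$.

\emph{Measurability.} Asymptotic compactness and the continuity of $V$ give
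$$
V(\cala(\omega))=\limsup_{t\to\infty}V(\Psi(t,\omega,K_{\kappa(\omega)})).
$$
By the projection theorem this finite function is $\calf^u$-measurable. For $M\in\N$ choose $G_M\in\calf$ contained in $\{\omega\in\Omega':V(\cala(\omega))<M\}$ and of the same probability. Then $\Omega_0=\bigcup_MG_M^\infty\subseteq\Omega'$ is invariant and has full measure.

Fix $y\in X$ and put $f_M(t,\omega)=d(y,\Psi(t,\omega,U(M)))$. This function is jointly measurable, being an infimum over a countable dense subset of $U(M)$. Since $\cala$ attracts $U(M)$, we have $\liminf_{t\to\infty}f_M(t,\omega)\ge d(y,\cala(\omega))$. Since $\cala$ is invariant, we have $f_M(t,\omega)\le d(y,\cala(\omega))$ whenever $\theta_{-t}\omega\in G_M$. Hence, for $\omega\in\Omega_0$, the inequality $d(y,\cala(\omega))<r$ holds if and only if
$$
\int_0^\infty\one_{\{f_M(t,\omega)<q\}}\,dt=\infty\quad\text{for some } M\in\N\text{ and some rational } q<r .
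$$
By Fubini's theorem this condition defines a set in $\calf$. Finally, if $\theta$ is ergodic, then $\kappa$ is constant on an invariant set of full measure.
\end{proof}

\begin{rem}
The function $V$ is arbitrary, so Theorem \ref{main2} relates moments to growth rates on every scale. For $V(x)=\log(1+d(x,x_*))$, attraction of the log-integrable balls \eqref{test} is equivalent to \eqref{intro1}. For $V(x)=d(x,x_*)^p$ with $p>0$, the balls \eqref{test} have radii in $L^p$, and their attraction is equivalent to attraction of balls of radius $(\gamma t)^{1/p}$ for some invariant $\gamma>0$.
\end{rem}

We next ask when $\cala$ itself is tempered. Suppose that
\begin{equation}\label{linear}
V(\Phi(t,\omega,x))\le\max\{V(x),\eta(\omega)\}+c(\omega),\qquad 0\le t\le1,\ \omega\in\Omega,\ x\in X,
\end{equation}
where $c\ge0$ is integrable, and $\eta\ge0$ satisfies $\eta(\theta_{-j}\omega)=o(j)$ almost surely as $j\to\infty$. This condition concerns only a unit time interval and requires no decay. For $V(x)=\log(1+\|x\|)$ it follows from the linear growth bound $\|\Phi(t,\omega,x)\|\le e^{c(\omega)}\|x\|+b(\omega)$ with $c\ge 0$ integrable and $b$ tempered.

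\begin{thm}\label{main3}
Let $\Phi$ be a continuous cocycle over an aperiodic flow, and assume \eqref{linear}. Then $\Phi$ has a $\calt$-pullback attractor on an invariant set of full measure if and only if it is almost surely asymptotically compact on each tempered random set. In that case the attractor is $\calf$-measurable and satisfies \eqref{expo}, and $\Phi$ has a closed $\calf$-measurable absorbing set in $\calt$.
\end{thm}

\begin{proof}
Necessity follows from Lemma \ref{omega}. For sufficiency, take $\cala$ and $G_M$ from the proof of Theorem \ref{main2}. By Birkhoff's theorem for $\theta_{-1}$, almost every $\omega$ has the following two properties. First, for some $M$ the integers $j\ge0$ with $\theta_{-j}\omega\in G_M$ have a positive asymptotic density. Second, the averages $n^{-1}\sum_{j\le n}c(\theta_{-j}\omega)$ converge to a finite limit.

Let $m(t)$ be the least integer $m\ge t$ with $\theta_{-m}\omega\in G_M$. The first property gives $m(t)/t\to1$. Using the invariance of $\cala$ and iterating \eqref{linear} from time $-m(t)$ to time $-t$, we get
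$$
V(\cala(\theta_{-t}\omega))\le M+\max_{0\le j\le m(t)}\eta(\theta_{-j}\omega)+\sum_{j=\lceil t\rceil}^{m(t)}c(\theta_{-j}\omega).
$$
The maximum is almost surely $o(t)$ by the assumption on $\eta$. The sum is $o(t)$ by the second property, since $m(t)/t\to1$. The relation $V(\cala(\theta_{-t}\omega))=o(t)$ is invariant, so it holds on an invariant set of full measure in $\calf$. On that set $\cala\in\calt$.

The family $\{x:V(x)\le V(\cala(\omega))+1\}$ is then closed, $\calf$-measurable and tempered. It is absorbing because it contains a neighborhood of the compact set $\cala(\omega)$.
\end{proof}

\subsection{Optimality of the Hypotheses}

We now show by examples that the assumptions above are needed.

\begin{exa}[Aperiodicity]
Let $(\Omega,\calf)$ be standard Borel and let $\theta$ fail to be aperiodic. The periodic points form a set in $\calf^u$ of positive measure, so they contain an invariant set $\Pi\in\calf$ of positive measure. Let $X=\R$ and $V(x)=\log(1+|x|)$. For $t>0$ put $\Phi(t,\omega,x)=x$ if $\omega\in\Pi$, and $\Phi(t,\omega,x)=0$ otherwise.

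A tempered family is bounded along each periodic orbit, so $\Phi$ is $\calt$-pullback asymptotically compact. However, on $\Pi$ no compact set attracts all the sets $K_k$. Thus, over a standard Borel space, the implication (i)$\Rightarrow$(iii) of Theorem \ref{main2} holds for all cocycles if and only if the flow is aperiodic. The example also shows that Theorem \ref{main1} does not extend to all neighborhood closed universes.
\end{exa}

\begin{exa}[Measurability]
Let $\theta$ be free, $X=\R$ and $\Phi(t,\omega,x)=e^{-t}x$. Choose one point $\omega_0$ on each orbit, and set $a(\theta_t\omega_0)=e^{-t}$. Let $\cald$ consist of all families contained in $[-a(\omega)-r,a(\omega)+r]$ for some constant $r\ge 0$. This universe is neighborhood closed and contains all deterministic bounded sets. The cocycle is $\cald$-pullback asymptotically compact, and the intervals with $r=1$ form a closed absorbing set in $\cald$.

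By Proposition \ref{general}, the only possible $\cald$-pullback attractor is $[-a(\omega),a(\omega)]$. It is not $\bar\calf$-measurable, since the law of $a$ would be a probability measure on $(0,\infty)$ invariant under multiplication by $e^{-1}$. So measurability cannot be dropped from (B) for general universes.
\end{exa}

\begin{exa}[Integrability of the test sets]
Let $\theta$ be aperiodic, $X=[0,\infty)$ and $V(x)=x$. Let $\psi$ be any increasing homeomorphism of $[0,\infty)$ with $\psi(r)/r\to\infty$, and put
$$
\Phi(t,\omega,x)=\psi^{-1}\big(\max\{\psi(x)-t,0\}\big).
$$
Suppose $\sup_{0\le s\le1}\psi(R(\theta_s\omega))$ is dominated by an integrable function. Then $\psi(R(\theta_{-t}\omega))=o(t)$ almost surely, so $\{0\}$ attracts the ball $K_R$. On the other hand, $\Phi(t,\omega,\gamma t/2)\to\infty$ for every $\gamma>0$. Hence all the conditions of Theorem \ref{main2} fail. Since $\sup_{0\le s\le1}R_\varphi(\theta_s\omega)$ is integrable for the radii \eqref{test}, the class $L^1$ suffices as a test class, and no superlinear moment class does.
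\end{exa}

\begin{exa}[Linear growth]
Let $X=[0,\infty)$ and $V(x)=x$, and let $h:[0,\infty)\to[1,\infty)$ be any nondecreasing unbounded function. We construct a cocycle over an aperiodic flow which satisfies the conditions of Theorem \ref{main2} and
\begin{equation}\label{superlinear}
\Phi(t,\omega,x)\le x+h(x),\qquad 0\le t\le1,
\end{equation}
but has no tempered attractor. In the variable $u=e^x-1$, the bound \eqref{superlinear} exceeds linear growth by a factor tending to infinity as slowly as we please.

The function $b(y)=\frac12\inf_{z\ge0}(h(z)+|y-z|)$ is $\frac12$-Lipschitz, tends to infinity, and satisfies $\frac12\le b\le h/2$. Let $Q(t)$ be the semigroup of $y'=b(y)$, and put $Y(t)=Q(t)0$. By Gronwall's inequality, $Q(t)x\le x+2b(x)\le x+h(x)$ for $t\le1$. Also $Y(t)/t\to\infty$. We can therefore choose independent, identically distributed integers $\ell_j\ge2$, $j\in\mathbb{Z}$, with
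$$
\E\ell_0<\infty,\qquad \E Y(\ell_0-1)=\infty .
$$
Let $\theta$ be the flow built under the function $\ell_0$ over the shift of this sequence. It is the stationary renewal flow with gaps $\ell_j$, and it is aperiodic. Let $a(\omega)$ be the time since the last renewal. Put $\Phi(t,\omega,x)=Q(t)x$ if there is no renewal in $(0,t]$, and $\Phi(t,\omega,x)=Y(a(\theta_t\omega))$ otherwise.

This is a continuous cocycle satisfying \eqref{superlinear}. For $t>a(\omega)$ we have $\Psi(t,\omega,X)=\{Y(a(\omega))\}$, so this point is the minimal attractor $\cala(\omega)$. By the Borel--Cantelli lemma, almost surely $Y(\ell_{-j}-1)\ge j$ for infinitely many $j$. By the law of large numbers, the gap with index $-j$ lies within time $O(j)$ of the origin. Hence $\limsup_{t\to\infty}V(\cala(\theta_{-t}\omega))/t>0$ almost surely.
\end{exa}

\section{Application to Stochastic Reaction-Diffusion Equations}

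In this section we apply Theorems \ref{main2} and \ref{main3} to the equation of \cite[Section 4]{wan1} with time-independent deterministic forcing:
\begin{equation}\label{rd}
du+(\lambda u-\Delta u)\,dt=f(x,u)\,dt+g(x)\,dt+h(x)\,d\omega,\qquad x\in\R^n .
\end{equation}
In \cite{wan1} the condition $\lambda>0$ provides the absorbing set. Here $\lambda$ is any real number. Let $p\ge2$, $g\in L^2(\R^n)$ and $h\in H^2(\R^n)\cap W^{2,p}(\R^n)$. Let $f$ be smooth, with
$$
f(x,s)s\le-\alpha_1|s|^p+\psi_1(x),\qquad |f(x,s)|\le\alpha_2|s|^{p-1}+\psi_2(x),
$$
$$
\partial_sf(x,s)\le\alpha_3,\qquad |\partial_xf(x,s)|\le\psi_3(x),
$$
where $\alpha_i>0$, $\psi_1\in L^1(\R^n)\cap L^\infty(\R^n)$ and $\psi_2,\psi_3\in L^2(\R^n)$. Let $\theta$ be the Wiener shift, and let $\|\cdot\|$ be the norm of $X=L^2(\R^n)$. We take $V(u)=\log(1+\|u\|)$.

The function $v=u-h\omega(t)$ satisfies
\begin{equation}\label{rdv}
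\partial_tv+\lambda v-\Delta v=f(x,v+h\omega(t))+g+\omega(t)(\Delta h-\lambda h).
\end{equation}
The standard well-posedness theory used in \cite[Section 4.1]{wan1} (see \cite{tem1}) concerns bounded time intervals and does not depend on the sign of $\lambda$. So \eqref{rd} generates a continuous cocycle $\Phi$ on $L^2(\R^n)$.

\begin{thm}
For every $\lambda\in\R$, the following are equivalent.
\begin{itemize}
\item[(i)] $\Phi$ is almost surely asymptotically compact on each ball \eqref{test}.
\item[(ii)] $\Phi$ has a $\calt$-pullback attractor on an invariant set of full measure.
\item[(iii)] On an invariant set of full measure, $\Phi$ has an $\calf$-measurable $\calt$-pullback attractor $\cala$, and there is a constant $\gamma>0$ such that, at every point of that set,
$$
\lim_{t\to\infty}\ \sup_{\|u_0\|\le e^{\gamma t}}d\big(\Phi(t,\theta_{-t}\omega,u_0),\cala(\omega)\big)=0 .
$$
\end{itemize}
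\end{thm}

\begin{proof}
Only (i)$\Rightarrow$(iii) needs a proof. By the first two assumptions on $f$ and Young's inequality,
$$
\int_{\R^n}f(x,u)v\,dx=\int_{\R^n}f(x,u)u\,dx-\omega(t)\int_{\R^n}f(x,u)h\,dx\le c_1(1+|\omega(t)|^p).
$$
Taking the inner product of \eqref{rdv} with $v$, we therefore get
$$
\frac{d}{dt}\|v\|^2\le c_2\|v\|^2+c_2(1+|\omega(t)|^p).
$$
Hence, for $0\le t\le1$,
$$
1+\|\Phi(t,\omega,u_0)\|\le c_3\Big(1+\max_{0\le s\le1}|\omega(s)|^{p/2}\Big)(1+\|u_0\|),
$$
where the $c_i\ge 1$ are deterministic constants. Taking logarithms gives \eqref{linear} with $\eta=0$ and an integrable function $c$.

Constant functions $\varphi$ give the deterministic balls, so (i) implies condition (ii) of Theorem \ref{main2}. The Wiener shift is aperiodic and ergodic. Theorems \ref{main2} and \ref{main3} now give (iii), after $\gamma$ is halved.
\end{proof}

\end{document}
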